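\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the number of graphs not containing $K_5$ as a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of labelled $K_5$-minor-free graphs on $n$ vertices is asymptotically $\alpha\,n^{-7/2}\gamma^n n!$, where $\gamma\approx27.793$. This solves a problem of Gerke, Gim\'enez, Noy and Wei{\ss}l. We obtain estimates of the same form for the connected, $2$-connected, $3$-connected and edge-maximal graphs in the class, and we count its graphs by vertices and edges at every density between $1$ and $3$. We also count the graphs that exclude $K_{3,3}$ plus two disjoint edges, the other case those authors could not treat.
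\end{abstract}

\section{Introduction}

Excluding both $K_5$ and $K_{3,3}$ as minors gives the planar graphs, which were counted asymptotically by Gim\'enez and Noy~\cite{gn}, building on Bender, Gao and Wormald~\cite{bgw}. Gerke, Gim\'enez, Noy and Wei{\ss}l~\cite{ggnw} counted the graphs that exclude only $K_{3,3}$, as well as the edge-maximal ones. They left open the corresponding problem for $K_5$, and for the graph $L$ obtained from $K_{3,3}$ by adding two disjoint edges. In both cases the structure theorem involves $3$-sums, for which they had no translation into generating functions.

Gim\'enez, Noy and Ru\'e~\cite{gnr} later gave a general analysis of classes whose $3$-connected members are already counted, and Stufler~\cite{stufler} has recently counted unlabelled planar graphs. Neither result covers $3$-sums. For $K_5$-minor-free graphs a growth constant exists by McDiarmid, Steger and Welsh~\cite{msw}, but to our knowledge neither its value nor the subexponential factor was known.

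We solve both problems. Let $g_n$, $c_n$, $b_n$, $t_n$ and $m_n$ count the arbitrary, connected, $2$-connected, $3$-connected and edge-maximal $K_5$-minor-free graphs on $n$ vertices. We show that
\begin{gather*}
g_n\sim\alpha_g\,n^{-7/2}\rho^{-n}n!,\qquad
c_n\sim\alpha_c\,n^{-7/2}\rho^{-n}n!,\qquad
b_n\sim\alpha_b\,n^{-7/2}\rho_b^{-n}n!,\\
t_n\sim\alpha_t\,n^{-7/2}\tau^{-n}n!,\qquad
m_n\sim\alpha_m\,n^{-7/2}\rho_m^{-n}n!,
\end{gather*}
for positive constants determined by explicit equations. Numerically, $\rho^{-1}\approx27.793$, $\rho_b^{-1}\approx26.751$ and $\rho_m^{-1}\approx9.845$. The first four estimates hold for $L$ too, and they persist when edges carry an arbitrary weight $y>0$. This yields the asymptotic number of graphs with $n$ vertices and $\lfloor\mu n\rfloor$ edges for every $\mu\in(1,3)$, as in~\cite{gn} for planar graphs. Decimal values marked $\approx$ are uncertified numerical evaluations, and no proof depends on them.

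We split a $3$-connected graph only at those $3$-cuts that leave at least three components. Such cuts are familiar from algorithms for $K_5$-minor-free graphs~\cite{km,lr}, and they give a canonical tree of planar pieces. The difficulty is that a piece has marked triangles whose edges may be missing. We encode a real edge by a quadrangle and a marked triangle by a hexagon, which turns the pieces into irreducible bipartite maps. These are counted by the substitution method of Mullin and Schellenberg~\cite{ms} and Bouttier and Guitter~\cite{bg}, here keeping track of vertex colours. The resulting formulas are simple enough to exclude branch points at every level of connectivity, for all $y$ at once.

Section~\ref{sec:main} treats $K_5$-minor-free graphs, Section~\ref{sec:max} the maximal ones, and Section~\ref{sec:L} the graph $L$. Graphs are simple and labelled, and their generating functions are exponential. The variable $x$ marks vertices, $y$ or $z$ marks edges, and variables used as subscripts denote partial derivatives. Throughout,
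\[
\zeta=1+z,\qquad \beta=1+xz .
\]

\section{$K_5$-minor-free graphs}\label{sec:main}

\subsection{Decomposition and Generating Functions}\label{sec:dec}

Let $V_8$ be the $8$-cycle with opposite vertices joined. It is cubic, non-planar and triangle-free, and has $16$ automorphisms. To \emph{paste} two graphs is to identify a clique of one with a clique of the other, keeping all edges. Pasting $K_5$-minor-free graphs creates no $K_5$ minor.

\begin{theorem}[Wagner~\cite{wagner}]\label{thm:wagner}
Every edge-maximal $K_5$-minor-free graph with at least three vertices can be built from planar triangulations, including the triangle, and copies of $V_8$ by pasting along triangles and edges. The graph $V_8$ is itself edge-maximal.
\end{theorem}

A \emph{hinge} of a $3$-connected graph $G$ is a set $Y$ of three vertices such that $G-Y$ has at least three components. Each component is adjacent to all of $Y$, so planar graphs have no hinges.

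\begin{lemma}\label{lem:cross}
If a hinge of $G$ separates two vertices of another hinge, then $G\cong K_{3,3}$.
\end{lemma}

\begin{proof}
Suppose that $Y$ separates $u,v\in Y'$. Each component of $G-Y'$ contains the interior of a $u$--$v$ path, and hence a vertex of $Y$. So $Y\cap Y'=\emptyset$, and there are exactly three components, each with one vertex of $Y$. By symmetry the same holds with $Y$ and $Y'$ exchanged. If $Z$ and $Z'$ are components of $G-Y$ and $G-Y'$, then $Z\cap Z'$ has at most two neighbours, and so it is empty. Thus $V(G)=Y\cup Y'$ and $G\cong K_{3,3}$.
\end{proof}

Suppose that a $3$-connected graph $G$ is pasted from \emph{parts} along a triangle $Y$, each part having at least four vertices. The parts are then $3$-connected. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If a part $G'$ contains a $3$-set $Y'\ne Y$, then the components of $G'-Y'$ correspond bijectively to those of $G-Y'$.
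\end{itemize}
Indeed, everything outside $G'$ attaches to the non-empty clique $Y\setminus Y'$.

\begin{lemma}\label{lem:nohinge}
A $3$-connected $K_5$-minor-free graph without hinges is planar or is $V_8$.
\end{lemma}

\begin{proof}
Adding edges creates no hinge, and $V_8$ has no proper $3$-connected spanning subgraph. So it suffices to treat the graphs $G$ built as in Theorem~\ref{thm:wagner}, and we use induction on the construction. The last pasting is along a triangle $Y$, by $3$-connectivity. Since $Y$ is not a hinge, it is non-separating in both parts. The parts have no hinges by $(*)$, and they contain a triangle, so they are planar. Then $Y$ bounds a face in both, and $G$ is planar.
\end{proof}

\begin{definition}
A \emph{piece} is a $3$-connected planar graph in which some facial triangles are \emph{marked} and every edge is \emph{real} or \emph{virtual}. Only edges of marked triangles may be virtual.

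An \emph{assembly} is a bipartite tree whose nodes are pieces and triangles, the latter called \emph{junctions}. Every junction has degree at least three. The junctions adjacent to a piece are identified bijectively with its marked triangles, and identified edges have the same status. The \emph{graph of the assembly} is obtained by pasting the pieces and deleting the virtual edges.
\end{definition}

\begin{prop}\label{prop:assembly}
The graph of an assembly is $3$-connected and $K_5$-minor-free. Every labelled $3$-connected $K_5$-minor-free graph comes from exactly one assembly, except that $V_8$ comes from none and $K_{3,3}$ from two.
\end{prop}

\begin{proof}
Let $G$ be the graph of an assembly, and let $\widehat G$ be the graph before the virtual edges are deleted. Clearly $\widehat G$ is $3$-connected and $K_5$-minor-free. By induction, using $(*)$ and Lemma~\ref{lem:cross}, the hinges of $\widehat G$ are exactly the junctions, and the branches of the tree at a junction $Y$ correspond to the components of $\widehat G-Y$. Hence $\widehat G$ determines the tree and the pieces.

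Delete the virtual edges one at a time. If $uv$ lies in a junction $Y$, then three components of the current graph minus $Y$ supply three internally disjoint $u$--$v$ paths. So each deletion preserves $3$-connectivity. Every junction is a hinge of $G$. If $G\not\cong K_{3,3}$, then by Lemma~\ref{lem:cross} no virtual edge joins two components of $G-Y'$, for any hinge $Y'$ of $G$. Thus $G$ and $\widehat G$ have the same hinges, and $\widehat G$ is obtained from $G$ by completing all hinges to triangles. This proves uniqueness.

For existence, let $G\not\cong K_{3,3},V_8$. Completing a hinge $Y$ gives a graph pasted along $Y$ from the graphs $G[Z\cup Y]$ with $Y$ completed, where $Z$ runs over the components of $G-Y$. Each of these is a minor of $G$: contract two other components onto two vertices of $Y$. So no $K_5$ minor appears, and by Lemma~\ref{lem:cross} the set of hinges is unchanged. Complete all hinges and split along them in turn. By $(*)$, the final parts have no hinges, and the former hinges are non-separating triangles in them. By Lemma~\ref{lem:nohinge} the parts are planar, and these triangles are faces. This gives an assembly.

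Finally, $V_8$ is non-planar and has no hinge. The two sides of $K_{3,3}$ are its hinges, and completing either one destroys the other. Each choice gives one assembly, with three pieces $K_4$.
\end{proof}

Let $M(x,z,s)$ count pieces, where $z$ marks real edges and $s$ marks marked triangles. The series
\begin{equation}\label{eq:Ndef}
N(x,z,s)=\frac{6M_s}{x^3\zeta^3}
\end{equation}
counts pieces rooted at a marked triangle whose vertices are ordered and unlabelled. The root triangle carries no weight, and the status of its edges is not recorded.

Let $T(x,z)$ count the $3$-connected $K_5$-minor-free graphs, together with $\chi x^5z^{10}/120$ for the graph $K_5$, where $\chi\in\{0,1\}$. We are mainly interested in $\chi=0$; the case $\chi=1$ is needed in Section~\ref{sec:L}.

\begin{lemma}\label{lem:T}
Define $R(x,z)$ and $S(x,z)$ by
\begin{equation}\label{eq:R}
R=N(x,z,S),\qquad S=e^R-1-R,
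\end{equation}
and put $\Omega(x,z,s,R)=M(x,z,s)+\frac16x^3\zeta^3\bigl(e^R-1-R-\frac12R^2-Rs\bigr)$. Then
\begin{equation}\label{eq:T}
T=\Omega(x,z,S,R)+\frac{x^8z^{12}}{16}-\frac{x^6z^9}{72}+\chi\frac{x^5z^{10}}{120}.
\end{equation}
Moreover, $\Omega_s=\Omega_R=0$ at $(x,z,S,R)$.
\end{lemma}

\begin{proof}
In a rooted assembly, record the status of each edge at the node nearest to the root that contains it. A branch hanging from a junction is a rooted piece with at least two further branches at each other marked triangle. Hence branches are counted by $R$. Assemblies rooted at a piece, at a junction and at an edge of the tree are counted respectively by
\[
M(x,z,S),\qquad \tfrac16x^3\zeta^3\bigl(e^R-1-R-\tfrac12R^2\bigr),\qquad \tfrac16x^3\zeta^3RS .
\]
A tree has one more node than it has edges, so $\Omega$ counts assemblies. (This is the dissymmetry argument, used for graphs in~\cite{cfks}.) Proposition~\ref{prop:assembly} gives the corrections in~\eqref{eq:T}. The last claim restates~\eqref{eq:R}.
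\end{proof}

Let $G$, $C$ and $B$ count the arbitrary, connected and $2$-connected graphs whose $3$-connected components are counted by $T$; the series $B$ includes $K_2$. For $\chi=0$ these are the $K_5$-minor-free graphs, because $K_5$ is $3$-connected. Put $F=xC_x$ and $H=2T_z/x^2$, and let $D(x,y)$ count networks. The standard decomposition~\cite{walsh,gnr} gives
\begin{gather}
G=e^C,\qquad F=x\exp B_x(F,y),\qquad B_y=\frac{x^2}2\,\frac{1+D}{1+y},\label{eq:GCB}\\
\log\frac{1+D}{1+y}=\frac{xD^2}{1+xD}+H(x,D).\label{eq:D}
\end{gather}
Each term on the right of~\eqref{eq:D} counts a subclass of the networks.

\subsection{Counting the Pieces}

In this subsection, maps are planar and bipartite, with black and white vertices. Call a map on the sphere \emph{irreducible} if it is simple, all faces have degree $4$ or $6$, and every $4$-cycle bounds a face.

\begin{lemma}\label{lem:bij}
Pieces embedded in the oriented sphere are in bijection with irreducible maps having at least four black vertices. Vertices, real edges and marked triangles correspond to black vertices, quadrangles and hexagons.
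\end{lemma}

\begin{proof}
Recall that a simple plane graph with at least four vertices, whose faces are bounded by cycles, is $3$-connected if and only if it has the following property: two vertices lie on at most two common faces, and on two only if these are the two sides of an edge joining them.

Given a piece, draw inside each marked triangle a shaded triangle with the same corners, and erase the virtual edges. The unshaded faces of the resulting multigraph are the unmarked faces of the piece and some digons. Put a white vertex in each of them, join it to the corners of that face, and erase the multigraph. We obtain a simple map with a quadrangle for each real edge and a hexagon for each marked triangle. By the property above, two unshaded faces share two vertices $u,v$ only if they are the two sides of a real edge $uv$. So every $4$-cycle bounds a face.

Conversely, let $Q$ be irreducible with at least four black vertices. It contains no $K_{2,3}$, since otherwise it would equal $K_{2,3}$. A facial walk that is not a cycle would be the contour of a tree with at most three edges, or a $4$-cycle with a pendant edge; in the latter case the other side of the $4$-cycle is a face. Either way $Q$ would have at most three black vertices. So all faces are bounded by cycles.

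Draw a real edge between the black corners of each quadrangle, and a shaded triangle on the black corners of each hexagon. Two black vertices $u,v$ have at most two common neighbours in $Q$, and if they have two, these four vertices bound a quadrangle. A shaded triangle containing $u,v$ has one side $uv$, which borders the face of such a common neighbour. Hence the faces of the new multigraph containing both $u$ and $v$ form a sequence, in which consecutive terms share an edge $uv$ and the inner terms are digons. All edges $uv$ occur in this sequence, and at most one is real. Merge them into one edge, which is real if one of them was. The result is simple and has the property above, so it is a piece. The two constructions are mutually inverse.
\end{proof}

Define power series $p,r$ in $x,z,s$ by
\begin{equation}\label{eq:pr}
p=z+xr^2+sxa^3b^2,\qquad r=z+p^2+sa^2b^3,
\end{equation}
where we abbreviate
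\[
q=xr,\qquad a=1+p,\qquad b=1+q,\qquad \varepsilon=sxa^2b^2 .
\]
Put
\begin{equation}\label{eq:Phi}
\Phi=p^3+xr^3-3pr+3z(p+r)+sa^3b^3,\qquad
\nu=\frac{z+p^2+xr^2}{a^2b^2}-2s(xa+b).
\end{equation}
By~\eqref{eq:pr}, the partial derivatives of both expressions with respect to $p$ and $r$ vanish. Hence the series $\Phi$ and $\nu$ satisfy
\begin{equation}\label{eq:der}
\begin{gathered}
\Phi_x=r^3+3sra^3b^2,\qquad \Phi_z=3(p+r),\qquad \Phi_s=a^3b^3,\\
\nu_z=(ab)^{-2},\qquad \nu_x=-r^2(ab)^{-2}-2sa .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:pieces}
We have
\begin{align}
\zeta^3N&=\Phi-3z^2-z^3-s\zeta^3,\label{eq:N}\\
\frac4{x^2}M_z&=z-\nu-\frac{xz^2}\beta-\frac{z^2}\zeta-2s-(2s+s^2)x\zeta^2.\label{eq:Mz}
\end{align}
\end{prop}

\begin{proof}
\emph{General maps.} Let $W_k$ count maps with outer face of degree $2k$, rooted at a black outer corner. A black vertex has weight $x$. Inner faces have degree $2$, $4$ or $6$, with weights $\nu_1$, $\nu_2$ and $s$. Then $W_0=x$, and deleting the root edge gives Tutte's equation
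\[
W_k=\sum_{i+j=k-1}W_iW_j+(1-x)W_{k-1}+\nu_1W_k+\nu_2W_{k+1}+sW_{k+2}\qquad(k\ge1).
\]
It determines the $W_k$ as formal series. In terms of $\omega=\sum_k W_k\lambda^{-k-1}$, it says that $\omega^2-V\omega$ contains no power of $\lambda$ below $\lambda^{-1}$, where
\[
V=1-\nu_1-\nu_2\lambda-s\lambda^2+(x-1)/\lambda .
\]

We exhibit a solution in the usual one-cut form. Put
\[
c=xa,\qquad \sigma=b+c,\qquad \pi=bc,\qquad w=\frac{x(z+p^2+xr^2)}{ab}.
\]
The system~\eqref{eq:pr} says that $bw=x(p-\varepsilon)$ and $cw=x(q-\varepsilon)$. Hence $v:=(x+w)/c=(1+w)/b$. Also $s\pi^2=x\varepsilon$. Set
\[
\lambda=\frac{(\xi+b)(\xi+c)}\xi,\qquad
\omega(\xi)=\frac{x+w}{\xi+c}-\frac w\xi-\frac{s\pi^2}{\xi^2}.
\]
Then
\[
\omega(\xi)+\omega(\pi/\xi)=v+\frac{x-1}\lambda-\frac w\pi(\lambda-\sigma)-s\bigl((\lambda-\sigma)^2-2\pi\bigr).
\]
This equals $V$ for $\nu_2=\nu$ and a suitable series $\nu_1$; both vanish at $z=s=0$. The product $\omega(\xi)\omega(\pi/\xi)$ is invariant under $\xi\mapsto\pi/\xi$. Apart from $0$ and $\infty$, it has at most simple poles at $-b$ and $-c$. So it is a polynomial in $\lambda$ plus a multiple of $1/\lambda$. Therefore $\omega$, expanded at infinity, solves Tutte's equation.

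Extracting $W_k=[\xi^{-1}]\,\lambda^k\omega\,(1-\pi/\xi^2)$ gives $W_0=x$ and
\begin{align*}
W_1&=(x+w)b-w\sigma-x\varepsilon=x,\\
W_2&=(x+w)b\sigma-w(\sigma^2+\pi)-2x\varepsilon\sigma=x+x^2+x^2z,\\
W_3&=(x+w)b(\sigma^2+\pi)-w(\sigma^3+3\sigma\pi)-x\varepsilon(3\sigma^2+2\pi)\\
&=2\sigma W_2-x(\sigma^2-\pi)-s\pi^3\\
&=x(1+3x+x^2)+3x^2(1+x)z+x^3\Phi .
\end{align*}
The last step uses $\Phi=2z(p+r)-pr+sa^2b^2(1-pq)$, which follows from~\eqref{eq:pr}.

\emph{Simple maps.} Every map arises uniquely from a simple map by replacing each edge with a map of outer degree $2$. This gives each edge the weight $W_1/x=1$. So, for our choice of weights, $W_k$ also counts simple maps with inner face weights $\nu$ and $s$. The simple maps of outer degree $4$ are two paths and the maps bounded by a $4$-cycle. The formula for $W_2$ shows that the latter are counted by $z$, with weight $x$ per inner black vertex.

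\emph{Irreducible maps.} In a simple bipartite map a $4$-cycle has no chord. So if two $4$-cycles have overlapping interiors and neither encloses the other, their union is a $K_{2,4}$ whose outer cycle encloses both. Hence, in a map of outer degree $6$, the maximal $4$-cycles have disjoint interiors, and emptying them leaves an irreducible map. Conversely, filling the quadrangles of an irreducible map creates no new maximal $4$-cycle. Such a cycle would give two opposite corners of a quadrangle a third common neighbour in the irreducible map, and the outer cycle of this $K_{2,3}$ would enclose a vertex.

Thus $W_3$ counts irreducible maps rooted at a black corner of a hexagon, with weight $z$ per quadrangle and $s$ per inner hexagon. Each piece has two embeddings. By Lemma~\ref{lem:bij}, the terms of $W_3$ of degree at least $4$ in $x$ therefore sum to $6M_s$. At $x=0$ we have $p=z$, $r=\zeta(z+s\zeta)$ and $\Phi=3z^2+z^3+s\zeta^3$. This proves~\eqref{eq:N}.

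Now consider simple maps bounded by a $4$-cycle. A \emph{diagonal} is a path of length two that joins opposite boundary vertices through an inner vertex. By planarity, the middle vertices of all diagonals have the same colour. Cutting along the diagonals shows that the maps having one are counted by $xz^2/\beta$ if that colour is black, and by $z^2/\zeta$ if it is white. The single face contributes $\nu$. In the remaining maps, no $K_{2,3}$ has the boundary as its outer cycle, so the preceding argument applies to the $4$-cycles other than the boundary. It follows that
\[
K=z-\nu-xz^2/\beta-z^2/\zeta
\]
counts the irreducible maps rooted at a black corner of a quadrangle that have no diagonal and are not a $4$-cycle. These two restrictions are vacuous when there are at least four black vertices. So the terms of $K$ of degree at least $2$ in $x$ sum to $4M_z/x^2$. By~\eqref{eq:Phi} and~\eqref{eq:der}, $K=2s+(2s+s^2)\zeta^2x+O(x^2)$, which proves~\eqref{eq:Mz}.
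\end{proof}

As a check, these formulas give
\[
[x]N=z^3+3sz\zeta^2+3s^2\zeta^3+s^3\zeta^3,
\]
which counts the ways to mark the three inner faces of $K_4$ and to choose its virtual inner edges.

\subsection{Singular Expansions and Asymptotic Estimates}

Let $f(x,y)$ have non-negative coefficients, where $y$ stands for one or two variables and $[x^n]f$ is a polynomial of degree $O(n)$. Its radius of convergence $\rho_f(y)$ in $x$ is continuous for positive $y$. We say that $f$ has \emph{exponent} $\alpha$ at $y_0>0$ if $\rho_f$ is finite, positive and analytic near $y_0$, with negative partial derivatives, and
\[
f=g+h\,\bigl(1-x/\rho_f(y)\bigr)^\alpha
\]
near $(\rho_f(y_0),y_0)$, with $g,h$ analytic and $h\ne0$ at that point. For $\alpha=3/2$, convexity forces $h>0$. When $y$ is a single variable, we call $f$ \emph{aperiodic} if it is analytic at every point of the bidisc $|x|\le\rho_f(y_0)$, $|y|\le y_0$ other than the \emph{corner} $(\rho_f(y_0),y_0)$.

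Differentiation in any variable lowers the exponent by one. Integration raises it by one, provided the radius is unchanged: use $1-x/\rho_f(y)$ as a local coordinate, and integrate from a point just inside the domain of convergence. Integration along rays preserves aperiodicity.

The next lemma is a form of the critical composition argument of~\cite{bgw,gn,gnr}.

\begin{lemma}\label{lem:comp}
Let $f(x,y)$ be as above, with $y$ a single variable, and let $f=\Psi(x,y,f)$. Suppose that $0<x_0=\rho_f(y_0)<\infty$, that $f_0=f(x_0,y_0)<\infty$, and that $\Psi_f<1$ at $P=(x_0,y_0,f_0)$.
\begin{enumerate}
\item[(a)] $\Psi$ is not analytic at $P$.
\item[(b)] Suppose that $\Psi=g+h\Delta^{3/2}$ near $P$, with $g,h,\Delta$ analytic, and that at $P$
\[
\Delta=0,\qquad h,\Psi_x,\Psi_y>0,\qquad \Delta_x,\Delta_y\le0,\qquad \Delta_f<0 .
\]
Then $f$ has exponent $3/2$ at $y_0$. An expansion of the same form holds for any function $g_1+h_1\Delta^{3/2}$ evaluated at $(x,y,f(x,y))$, if $g_1,h_1$ are analytic and $h_1,\partial_fg_1>0$ at $P$.
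\item[(c)] If $\Psi$ is analytic with $\Psi_f\neq1$ at $(x,y,f(x,y))$ for every point of the bidisc other than the corner, then $f$ is aperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from the implicit function theorem, together with Pringsheim's theorem for (a).

For (b), solve $f=g+h\delta^3$ as $f=f_1(x,y)+\delta^3f_2(x,y,\delta)$. At the base point, $f_2$ and the partial derivatives of $f_1$ are positive. So $\Delta(x,y,f_1)$ has negative partial derivatives. It therefore equals $X^2=1-x/\tilde\rho(y)$ times a positive analytic unit, where $\tilde\rho$ is analytic and $\tilde\rho'<0$. The remaining condition $\delta^2=\Delta(x,y,f)$ becomes $\delta^2(1+O(\delta))=X^2\cdot(\text{positive unit})$. Taking square roots and solving gives $\delta=Xk(X,y)$, with $k$ analytic and $k(0,y_0)>0$.

By local uniqueness, this solution agrees with the series near $(x,y_0)$ for $x$ slightly below $x_0$. Pringsheim's theorem gives $\tilde\rho=\rho_f$. In both $f$ and $g_1+h_1\delta^3$ the first odd power of $X$ is $X^3$, and its coefficient is positive.
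\end{proof}

In each application $\Psi$ involves an inner series of exponent $3/2$. By positivity, the inner series converges at $P$, and (a) places $P$ on the boundary of its domain of convergence. For (c), we check that $y$ and some $xy^k$ occur as ratios of monomials of $f$. Then $|f(x,y)|<f_0$ away from the corner, so the inner series is evaluated strictly inside its domain. If $\Psi$ has non-negative coefficients, then also $|\Psi_f|\le\Psi_f(P)<1$.

We begin with the pieces. Parametrize $z>0$ by $u>0$ and define $x_c,R_c$ by
\[
z=\frac{3u^2}{4u+1},\qquad x_c=\frac{4u+1}{16u^3(u+1)},\qquad R_c=\frac{u^3(5u+2)}{(u+1)(3u+1)^3}.
\]

\begin{lemma}\label{lem:planar}
For $z,s>0$, the series $N$ and $M_z$ have exponent $3/2$, with a common radius $\varrho(z,s)\le x_c$. For $0<x\le\varrho(z,s)$ we have
\begin{gather}
xz^2\le\tfrac1{16},\qquad xz^3\le\tfrac{27}{256},\qquad x^2z^3\le\tfrac{27}{256},\qquad N(x,z,0)\le R_c\le\tfrac5{27},\label{eq:b1}\\
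pq\le\tfrac14,\qquad q\le\tfrac1{4u},\qquad qr\le\tfrac13\zeta,\qquad a\le\tfrac43\zeta,\qquad b\le\tfrac43\beta,\label{eq:b2}\\
R_c\,N_s\le\tfrac{185}{729}.\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
The polynomial system~\eqref{eq:pr} is non-linear and strongly connected. It has non-negative coefficients, and its Jacobian is nilpotent at $x=0$. By the Drmota--Lalley--Woods theorem \cite[Theorem~2.33]{drmota}, $p$ and $r$ have a common square-root singularity $\varrho(z,s)$, analytic in $z$ and $s$, at which the spectral radius of the Jacobian reaches $1$. The partial derivatives of $\varrho$ are negative because the right-hand sides increase with $z$ and $s$.

By Proposition~\ref{prop:pieces} and Pringsheim's theorem, $N$ and $M_z$ converge for $x<\varrho$. By~\eqref{eq:der}, $N_x$ and $M_{zz}$ are functions of $p,r$ with positive partial derivatives, so they have exponent $1/2$. Hence $N$ and $M_z$ have exponent $3/2$.

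Put $\bar p=p+sab^3$ and $\bar q=q+sx^2a^3b$. The Jacobian has diagonal entries $3\varepsilon$ and off-diagonal entries $2\bar p$ and $2\bar q$. So for $x\le\varrho$,
\begin{equation}\label{eq:spec}
3\varepsilon+2\sqrt{\bar p\bar q}\le1,
\end{equation}
with equality at $x=\varrho$. This holds for $s=0$ as well. There, equality means $4pq=1$, which with~\eqref{eq:pr} gives $p=u$, $r=z+u^2$ and $x=x_c$. Thus $\varrho(z,s)\le x_c$, and~\eqref{eq:N} gives $N(x_c,z,0)=R_c$. Now~\eqref{eq:b1} follows from
\[
x_cz^2=\frac{9u}{16(u+1)(4u+1)},\quad
x_cz^3=\frac{27u^3}{16(u+1)(4u+1)^2},\quad
x_c^2z^3=\frac{27}{256(u+1)^2(4u+1)}.
\]

From~\eqref{eq:spec} we get $pq\le1/4$. Since $\bar p\bar q\ge\varepsilon^2$, we also get $\varepsilon\le1/5$, and so $(1-3\varepsilon)^2+4\varepsilon\le1$. As $z\le p$, we have $r\le a\bar p$. Therefore
\[
p-z=qr+\varepsilon a\le a\bigl(\tfrac14(1-3\varepsilon)^2+\varepsilon\bigr)\le\tfrac14a,
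\]
which gives $a\le\frac43\zeta$ and $qr\le\frac13\zeta$. Likewise $xp\le b\bar q$, so $q-xz=xp^2+\varepsilon b\le\frac14b$ and $b\le\frac43\beta$.

If $p\ge u$, then $q\le1/(4p)\le1/(4u)$. If $p\le u$, then $q\le(p-z)/(z+p^2)\le1/(4u)$, the last inequality being equivalent to $(p-u)(p-3u)\ge0$. This proves~\eqref{eq:b2}.

Finally, $N_s=(ab/\zeta)^3-1\le\bigl((4u+1)/(3u)\bigr)^3-1$, and hence
\[
R_cN_s\le\frac{185u^3+129u^2+27u+2}{27(3u+1)^3}\le\frac{185}{729}.\qedhere
\]
\end{proof}

Let $\tau(z)$ be the radius of convergence of $R(x,z)$, and put $\eta=(e^R-1)\,N_s(x,z,S)$.

\begin{lemma}\label{lem:3conn}
For every $z>0$ and $0<x\le\tau(z)$ we have $x\le\varrho(z,S)$ and
\begin{equation}\label{eq:eta}
R\le\tfrac54R_c,\qquad e^R-1\le1.41\,R_c,\qquad \eta<0.36 .
\end{equation}
The series $H$ and $T$ have radius $\tau(z)$, have exponents $3/2$ and $5/2$ respectively, and are aperiodic.
\end{lemma}

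\begin{proof}
The implicit function theorem at $x=0$ gives $\tau>0$. For $x<\tau$, positivity in~\eqref{eq:R} gives $x<\varrho(z,S)$; in particular $\tau\le x_c$. The function $\eta$ is continuous and vanishes at $x=0$. Suppose that $\eta\le2/5$. Convexity of $N$ in $s$ and the inequality $S\le R(e^R-1)/2$ give
\[
R\le N(x,z,0)+SN_s\le R_c+\tfrac12R\eta .
\]
So $R\le\frac54R_c\le\frac{25}{108}$, and then $e^R-1\le1.126\,R\le1.41\,R_c$. By~\eqref{eq:b3}, $\eta\le1.41\cdot185/729<0.358$. Thus $\eta$ never reaches $2/5$, and~\eqref{eq:eta} holds up to $x=\tau$.

Apply Lemma~\ref{lem:comp} with $\Psi=N(x,z,e^R-1-R)$ and $\Delta=1-x/\varrho(z,e^R-1-R)$, noting that $\Psi_R=\eta$. Since $R$ contains the monomials $xz^3$, $x^2z^5$ and $x^2z^6$, it has exponent $3/2$ and is aperiodic.

By stationarity, $T_z$ equals $\Omega_z$ plus a polynomial. At $(x,z,S,R)$ we have
\begin{equation}\label{eq:mixed}
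\Omega_{zR}=0,\qquad \Omega_{zs}=\tfrac16x^3\zeta^3N_z>0 .
\end{equation}
The last assertion of Lemma~\ref{lem:comp}(b) gives $H$ the exponent $3/2$. Away from the corner $|S|<S(\tau,z)$, so $H$ is aperiodic. Integration in $z$ gives the result for $T$.
\end{proof}

The following estimate controls the two remaining levels of connectivity.

\begin{lemma}\label{lem:key}
For every $z>0$ and $0<x\le\tau(z)$,
\[
\zeta\beta^2H_z<0.64,\qquad\text{and hence}\qquad
\Gamma:=1-2xz^2-x^2z^3-\zeta\beta^2H_z>\tfrac18 .
\]
\end{lemma}

\begin{proof}
We have $S_z=(e^R-1)N_z/(1-\eta)$. Also $\Omega_{zz}\le M_{zz}$, because $e^R-1-R-R^2/2\le RS$. So~\eqref{eq:T} and~\eqref{eq:mixed} give
\begin{equation}\label{eq:three}
H_z\le\frac2{x^2}M_{zz}+\frac{x\zeta^3N_z^2\,(e^R-1)}{3(1-\eta)}+\Bigl(\frac{33}2x^6z^{10}+\frac32x^3z^8\Bigr).
\end{equation}
We bound the contribution of each of the three terms to $\zeta\beta^2H_z$.

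For the first term, \eqref{eq:der}, \eqref{eq:Mz} and \eqref{eq:b2} give
\[
\frac4{x^2}M_{zz}\le\frac1{\zeta^2}+\frac1{\beta^2}-1-\frac1{(ab)^2}
\le\frac1{(\zeta\beta)^2}-\frac1{(ab)^2}\le\frac{175}{256\,(\zeta\beta)^2}.
\]
Its contribution is at most $175/512<0.342$.

For the second term, $\zeta^3N_z\le\Phi_z=3(p+r)$ and $(e^R-1)/(1-\eta)\le2.21\,R_c$. By~\eqref{eq:b2} and $z\le3u/4$,
\[
x(p+r)^2=xp^2+2pq+qr\le q+\frac12+\frac\zeta3\le\frac{(3u+1)(u+3)}{12u}.
\]
Moreover,
\[
\zeta=\frac{(3u+1)(u+1)}{4u+1},\qquad \beta\le1+x_cz=\frac{(4u+1)(4u+3)}{16u(u+1)}.
\]
With $v=u/(u+1)\in(0,1)$, the contribution is therefore at most
\[
3\cdot2.21\;\frac{x(p+r)^2\beta^2R_c}{\zeta^2}\le\frac{6.63}{3072}\,\varphi(v),
\]
where
\[
\varphi(v)=(2+3v)(3-2v)(3+v)^2(1-v)\Bigl(\frac{1+3v}{1+2v}\Bigr)^4 .
\]
Each factor of $\varphi$ is log-concave. At $v=2/5$ we have $\varphi<109$ and $-0.04<\varphi'/\varphi<0$. The tangent line to $\log\varphi$ there gives $\varphi<109\,e^{0.016}<111$. So the contribution is less than $0.24$.

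For the third term, every monomial $x^nz^m$ in its product with $\zeta\beta^2$ satisfies $3n/2\le m\le3n$. Such a monomial is a product of non-negative real powers of $x^2z^3$ and $xz^3$, so it is at most $(27/256)^{m/3}<0.473^m$. The contribution is at most
\[
1.473^3\,(16.5\cdot0.473^{10}+1.5\cdot0.473^8)<0.05 .
\]

The three bounds sum to less than $0.64$. By~\eqref{eq:b1}, $\Gamma>197/256-0.64>1/8$.
\end{proof}

\begin{lemma}\label{lem:2conn}
For every $y>0$, the series $B$ has exponent $5/2$ and is aperiodic. Its radius $\rho_b(y)$ satisfies $\rho_b=\tau(D(\rho_b,y))$, and $xB_{xx}<1$ for $0\le x\le\rho_b$.
\end{lemma}

\begin{proof}
Write~\eqref{eq:D} as $D=\Psi(x,y,D)$, where $\Psi(x,y,z)=(1+y)\exp(xz^2/\beta+H)-1$. The radius of $D$ is positive, by the implicit function theorem. Where $D$ converges, so does $H(x,D)$. Hence $x\le\tau(D)\le\tau(y)$ and $xD^3\le27/256$, so the radius is finite and $D$ is finite there. At $z=D$,
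\[
1-\Psi_z=\zeta\bigl(\beta^{-2}-z/\zeta-H_z\bigr)=\Gamma/\beta^2>0 .
\]
Lemma~\ref{lem:comp}(a,b), with $\Delta=1-x/\tau(z)$, shows that $D$ has exponent $3/2$.

The series $D$ contains $y$, $xy^2$ and $xy^3$, but $\Psi$ has some negative coefficients, so (c) needs two more checks. First, $xD^2/(1+xD)$ counts a subclass of the networks and so converges on the bidisc; this forces $1+xD\ne0$. Second, $D_y$ converges on the bidisc and $D_y(1-\Psi_z)=\Psi_y\ne0$; this forces $\Psi_z\ne1$. So $D$ is aperiodic. Integrating~\eqref{eq:GCB} in $y$ proves the first assertion.

Put $\ell=\log(\zeta/(1+y))$ and
\[
\Theta(x,y,z)=T(x,z)+\frac{x^2}2(z-\zeta\ell)+\frac12\Bigl(\log\beta-xz+\frac{x^2z^2}2\Bigr).
\]
Then $\Theta_z=\frac12x^2(H+xz^2/\beta-\ell)$ vanishes at $z=D$, and $\Theta_y=B_y$ there. So $B=\Theta(x,y,D)$, as in~\cite{gnr}. At $z=D$ we get
\[
B_{xx}=\Theta_{xx}-\frac{\Theta_{xz}^2}{\Theta_{zz}},\qquad
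\Theta_{zz}=-\frac{x^2\,\Gamma}{2\zeta\beta^2},\qquad
\Theta_{xz}=\frac{x^2}2\Bigl(H_x+\frac{z^2}{\beta^2}\Bigr).
\]

A $3$-connected graph with $n$ vertices and $m$ edges has $n\le2m/3$. Comparing coefficients gives $xH_x\le\frac23zH_z$ and $xT_{xx}\le\frac29xz^2H_z$. By Lemma~\ref{lem:key} and~\eqref{eq:b1}, the latter is less than $0.01/\beta$. Using $\ell\ge xz^2/\beta$ and $\frac12(1-\beta^{-2})\le1-\beta^{-1}$, we obtain
\[
x\Theta_{xx}=xT_{xx}+xz-x\zeta\ell+\tfrac12xz^2(1-\beta^{-2})
\le xT_{xx}+\frac{xz}\beta\le1-\frac{0.99}\beta .
\]
Next, $x(H_x+z^2/\beta^2)\le z(1+xz\zeta)/(\zeta\beta^2)$ and $1+xz\zeta\le\zeta\beta$. Therefore
\[
-\frac{x\,\Theta_{xz}^2}{\Theta_{zz}}\le\frac{xz^2(1+xz\zeta)}{2\beta\Gamma}
\le\frac4\beta\Bigl(\frac1{16}+\frac{27}{256}+\frac1{256}\Bigr)=\frac{11}{16\beta}.
\]
Adding the two bounds gives $xB_{xx}\le1-0.3/\beta$.
\end{proof}

\begin{lemma}\label{lem:conn}
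For every $y>0$, the series $C$ and $G$ have exponent $5/2$ and are aperiodic. Their common radius is $\rho(y)=\rho_b\exp(-B_x(\rho_b,y))$.
\end{lemma}

\begin{proof}
Take $\Psi=x\exp B_x(F,y)$ and $\Delta=1-F/\rho_b(y)$. On the positive interval of convergence $x\le F\le\rho_b$, and $\Psi_F=FB_{xx}(F,y)<1$ by Lemma~\ref{lem:2conn}. The series $F$ contains $x$, $x^2y$, $x^3y^2$ and $x^3y^3$. By Lemma~\ref{lem:comp}, it has exponent $3/2$, is aperiodic, and equals $\rho_b$ at its singularity. Now integrate $F/x$ in $x$ and exponentiate.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g_n(y)$, $c_n(y)$, $b_n(y)$ and $t_n(y)$ count the arbitrary, connected, $2$-connected and $3$-connected $K_5$-minor-free graphs on $n$ vertices, with weight $y$ per edge. For every $y>0$,
\begin{align*}
g_n(y)&\sim\alpha_g(y)\,n^{-7/2}\rho(y)^{-n}n!,&
c_n(y)&\sim\alpha_c(y)\,n^{-7/2}\rho(y)^{-n}n!,\\
b_n(y)&\sim\alpha_b(y)\,n^{-7/2}\rho_b(y)^{-n}n!,&
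t_n(y)&\sim\alpha_t(y)\,n^{-7/2}\tau(y)^{-n}n!.
\end{align*}
All the functions of $y$ on the right are positive and analytic. The estimates hold uniformly in a complex neighbourhood of each $y>0$, with relative error $O(1/n)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:3conn}, \ref{lem:2conn} and~\ref{lem:conn}, each series has a unique dominant singularity, of exponent $5/2$. By compactness it continues to a slit disc of larger radius, locally uniformly in $y$. The transfer theorem \cite[Section~VI.3]{fs} gives the estimates.
\end{proof}

To compute $\rho_b(y)$, solve \eqref{eq:R}, \eqref{eq:D} and \eqref{eq:pr} with $z=D$ and $s=S$, together with equality in~\eqref{eq:spec}. For $y=1$ and $\chi=0$ this gives
\[
x\approx0.037382,\qquad z\approx1.09198,\qquad s\approx0.003688,\qquad p\approx1.6726,\qquad r\approx3.929 .
\]
At this point $B_x=\Theta_x\approx0.038205$, so $\rho_b(1)^{-1}\approx26.751$ and $\rho(1)^{-1}\approx27.793$.

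\subsection{Structural Properties}

Put $\mu(y)=-y\rho'(y)/\rho(y)$ and $\sigma^2(y)=y\mu'(y)$. Let $g_{n,k}$ count the $K_5$-minor-free graphs with $n$ vertices and $k$ edges.

\begin{theorem}\label{thm:edges}
The function $\sigma^2$ is positive, and $\mu$ is a bijection from $(0,\infty)$ onto $(1,3)$. For every $y>0$ and $k=\lfloor\mu(y)n\rfloor$,
\[
g_{n,k}\sim\frac{\alpha_g(y)}{\sqrt{2\pi}\,\sigma(y)}\;n^{-4}\,\rho(y)^{-n}\,y^{-k}\,n!.
\]
The number of edges in a uniformly random $K_5$-minor-free graph on $n$ vertices is asymptotically normal, with mean $\sim\mu(1)n$ and variance $\sim\sigma^2(1)n$, where $\mu(1)\approx2.222$. The same statements hold for connected graphs, with $\alpha_c$ in place of $\alpha_g$.
\end{theorem}

\begin{proof}
Choose a connected graph with probability proportional to $y^{|E|}$. By Theorem~\ref{thm:main}, its number of edges has mean $\mu(y)n+O(1)$ and variance $\sigma^2(y)n+O(1)$.

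Call a pair of vertices a \emph{fork} if they have a common neighbour of degree three, and no further neighbours except possibly each other. For large $n$ the forks are disjoint. Adding or deleting the edge inside a fork preserves the class and the set of forks. The expected number of forks is
\[
\tfrac12n(n-1)(n-2)(n-3)\,y^3(1+y)\,\frac{c_{n-3}(y)}{c_n(y)}\sim\tfrac12y^3(1+y)\rho(y)^3\,n .
\]
Given the rest of the graph, the edges inside forks are independent, each present with probability $y/(1+y)$. So the variance is at least linear in $n$, and $\sigma^2(y)>0$.

The connected graphs in the class have between $n-1$ and $3n$ edges, and include all trees and all triangulations. Hence $-\log\rho(y)$ equals $\log y+O(1)$ as $y\to0$, and $3\log y+O(1)$ as $y\to\infty$. It is a strictly convex function of $\log y$ with derivative $\mu$, so $\mu$ has range $(1,3)$.

The normal law follows from the quasi-powers theorem \cite[Theorem~IX.8]{fs}. By aperiodicity, $g_n(ye^{i\theta})/g_n(y)$ is exponentially small, uniformly for $\theta\in[-\pi,\pi]$ bounded away from $0$, and likewise for $c_n$. So the local limit theorem \cite[Theorem~IX.14]{fs} applies. It gives $g_{n,k}y^k/g_n(y)\sim(2\pi\sigma^2n)^{-1/2}$, as required.
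\end{proof}

\section{Maximal $K_5$-minor-free graphs}\label{sec:max}

Call a graph \emph{full} if it is built from triangulations by pasting along triangles. By Theorem~\ref{thm:wagner}, these are the $K_5$-minor-free graphs with $n\ge3$ vertices and the maximum number $3n-6$ of edges. The same theorem shows that a maximal graph is a tree of \emph{atoms} pasted along edges, each atom being full or a copy of $V_8$. Atoms have no $2$-cut, so this decomposition is unique.

\begin{lemma}\label{lem:atoms}
A tree of atoms is edge-maximal if and only if no edge lies in two full atoms.
\end{lemma}

\begin{proof}
If an edge lies in two full atoms, choose a triangle on it in each. Joining the two apexes inserts a $K_4$ between the atoms and merges them into one full graph. So no $K_5$ minor appears.

Conversely, suppose that no edge lies in two full atoms, and add a new edge $uv$. If $u$ and $v$ lie in a common atom, a $K_5$ minor appears because that atom is maximal. Otherwise take a shortest path of atoms from one containing $u$ to one containing $v$. Some atom $Q$ on this path is a copy of $V_8$. Each of $u,v$ either belongs to $Q$, or lies beyond an edge of $Q$ and can be contracted onto either end of that edge. By minimality, if there are two such edges then they differ, and if one of $u,v$ belongs to $Q$ then it is not an end of the other's edge. Since $Q$ has no triangle, we can contract $u$ and $v$ onto distinct non-adjacent vertices of $Q$. This gives a $K_5$ minor.
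\end{proof}

\begin{lemma}\label{lem:full}
The generating function $J(x,z)$ of full graphs satisfies $zJ_z=\frac12x^3z^3j(xz^3)$. The series $j(w)$ has exponent $3/2$ at its radius $w_*\le27/256$. On $[0,w_*]$ we have $j<1.12$ and $wj'<0.52$.
\end{lemma}

\begin{proof}
Apart from the triangle, full graphs are the graphs of assemblies whose pieces are triangulations without virtual edges. By Tutte~\cite{tutte}, triangulations of a triangle are counted, by inner vertices, by
\[
A(w)=\frac{1-2\theta}{(1-\theta)^3},\qquad w=\theta(1-\theta)^3 .
\]
This series has exponent $3/2$ at $27/256$, where $A=32/27$ and $wA'=16/27$. With $w=xz^3$, the series $N$ of Section~\ref{sec:dec} is replaced by
\[
N=(1+s)\bigl(A(w(1+s)^2)-1\bigr),
\]
and $\zeta^3$ is replaced by $z^3$. Here $N|_{s=0}\le5/27$ and $N_s\le37/27$. So the proof of Lemma~\ref{lem:3conn} applies with $R_c=5/27$. It gives $R\le25/108$, $S<0.03$ and $\eta<0.36$, and shows that $R$ has exponent $3/2$. Moreover, $wR'\le\frac{16}{27}(1+S)/(1-\eta)<1$.

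A triangulation has $3/2$ times as many edges as faces, so now $zM_z=\frac32(1+s)M_s$. Differentiating the analogue of~\eqref{eq:T}, and adding the triangle, gives
\[
j=1+\tfrac12R(1-S)+S-\tfrac12R^2 .
\]
Then $j<1.12$, and $dj/dR=\frac12\bigl(1+S-R(e^R-1)\bigr)$ lies in $(0,0.52)$. The lemma follows.
\end{proof}

\begin{theorem}
The number of edge-maximal $K_5$-minor-free graphs on $n$ vertices satisfies
\[
m_n\sim\alpha_m\,n^{-7/2}\rho_m^{-n}\,n!
\]
for some $\alpha_m>0$, where $\rho_m^{-1}\approx9.845$.
\end{theorem}

\begin{proof}
Let $W(x,y)$ count maximal graphs, including $K_2$, rooted at an oriented edge with unlabelled ends. Let $U(x,y)$ count those whose root lies in no full atom. As in the $K_{3,3}$ case~\cite{ggnw}, Lemma~\ref{lem:atoms} translates into
\[
W=U+xU^3j(xU^3),\qquad U=y\exp\bigl(\tfrac32x^6W^{11}\bigr).
\]
Eliminating $W$ gives an equation $U=\Psi(x,y,U)$ with non-negative coefficients.

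Take $y=1$ and $x$ in the interval of convergence. Then $U\ge1$ and $w=xU^3\le27/256$. By Lemma~\ref{lem:full}, $W\le1.12\,U$ and $U\,\partial W/\partial U=U+3w(j+wj')\le2U$. Hence
\[
\Psi_U\le33\cdot1.12^{10}\,x^6U^{11}\le33\cdot1.12^{10}\,w^6<1 .
\]
The series $U$ contains $x^6y^{12}$, $x^7y^{14}$, $x^8y^{16}$ and $x^8y^{17}$. By Lemma~\ref{lem:comp} with $\Delta=1-xU^3/w_*$, both $U$ and $W$ have exponent $3/2$ at $y=1$ and are aperiodic. The generating function of unrooted maximal graphs is the integral of $x^2W/(2y)$ with respect to $y$. It has exponent $5/2$, and the transfer theorem applies.

For the numerical value, $R=\frac5{27}(e^R-R)$ at the singularity. This gives $R\approx0.18870$ and $w_*=\frac{27}{256}(1+S)^{-2}\approx0.101577$. Finally $\rho_m=w_*/U^3$, where $U\approx1.000005$.
\end{proof}

\section{Graphs not containing $L$ as a minor}\label{sec:L}

Seymour's splitter theorem~\cite{seymour} states that a $3$-connected graph can be built from any $3$-connected minor other than a wheel by adding edges and splitting vertices, staying simple and $3$-connected throughout. No edge can be added to $K_5$, and its only such vertex split is $L$. Hence the $3$-connected $L$-minor-free graphs are the $3$-connected $K_5$-minor-free graphs together with $K_5$ itself.

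Since $L$ is $3$-connected, the $L$-minor-free graphs are therefore counted by the series of Section~\ref{sec:main} with $\chi=1$. All the estimates there were proved for both values of $\chi$, so we obtain the following.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:edges} hold for $L$-minor-free graphs, with the constants defined by taking $\chi=1$ in~\eqref{eq:T}.
\end{theorem}

The table compares the approximate growth constants with those for planar and $K_{3,3}$-minor-free graphs~\cite{bgw,gn,ggnw}.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
Excluded minors & All graphs & $2$-connected graphs\\\hline
$K_5$ and $K_{3,3}$ & 27.227 & 26.184\\
$K_{3,3}$ & 27.229 & 26.187\\
$K_5$ & 27.793 & 26.751\\
$L$ & 27.795 & 26.753\\\hline
\end{tabular}
\end{center}

\end{document}
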